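\documentclass[a4paper,onecolumn,11pt,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Ho}{H_{\rm odd}}
\newcommand{\He}{H_{\rm even}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bs}{\vec\sigma}

\begin{document}

\title{Convergence of a singlet-based variational Ansatz for Heisenberg spin chains of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum processors can now prepare approximate ground states of spin chains with more than one hundred qubits. Yu, Zhao, and Wei did so for the Heisenberg chain with one layer of a variational Ansatz, whose energy lies about 3\% above the exact value even without noise. How fast this error falls with the number of layers has been known only from numerics. Here, we prove that the same Ansatz, with two angles per layer, converges at a polynomial rate. For every $\eta>0$, $p$ layers reach a relative energy error of at most $C_\eta\,p^{-2/3+\eta}$ for all even chain lengths $N$, and $C_\eta N^{3/2}(N/\varepsilon)^\eta$ layers reach the ground state itself to within a distance $\varepsilon$. The proof combines an explicit gap along the adiabatic path behind the Ansatz, obtained from a Yangian generator and the positivity of valence-bond states, with a schedule chosen from the concavity of the ground-state energy. We also show that finitely many layers are exact for XXZ chains and two-leg ladders of every size. All results are analytical.
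\end{abstract}

\section{Introduction.}

Preparing the ground state of an interacting many-body system is one of the main intended uses of a quantum computer. On present devices this is often attempted with variational circuits~\cite{Peruzzo}. A popular choice alternates the time evolutions generated by the parts of the Hamiltonian, as in the Quantum Approximate Optimization Algorithm~\cite{QAOA} and the Hamiltonian variational Ansatz~\cite{Wecker}. For the Heisenberg chain, Ho and Hsieh~\cite{HoHsieh} proposed alternating the even and odd bonds, starting from a product of singlets. Yu, Zhao, and Wei~\cite{YZW} arrived at this Ansatz from an adiabatic path, extended it to XXZ chains and ladders, and ran it on up to 102 superconducting qubits. Later experiments of similar size, with other circuits, include the Schwinger-model vacuum~\cite{Farrell} and bond-alternating Heisenberg chains~\cite{Pennington}.

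It has remained open whether this Ansatz can be made accurate for large systems at a reasonable cost. At $N=102$, the optimal one-layer state of Ref.~\cite{YZW} has an energy error of 3.34\% and an overlap of 0.26 with the ground state (GS). The evidence that more layers help is numerical~\cite{HoHsieh,YZW}, as is the evidence for related circuits and critical models~\cite{Kannan,Jobst,Schneider}, and the gap along the path was checked in Ref.~\cite{YZW} only for small chains. The strongest rigorous results that we know of are those of Bravyi, Gosset, Liu, and Wong~\cite{BGLW} and of Rayudu and Takahashi~\cite{RT}. They show that a staggered field opens a gap proportional to its strength in any bipartite Heisenberg antiferromagnet, which gives a polynomial-time quantum algorithm for the GS energy. That bound vanishes at zero field, so it does not by itself give a large overlap with the zero-field GS. Nor does it apply to the Ansatz, whose gates are invariant under spin rotations and cannot generate a field.

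In this work, we prove that the Ansatz converges for the Heisenberg chain. Its relative energy error falls at least as fast as $p^{-2/3+o(1)}$ with the number of layers $p$, uniformly in $N$. Any target accuracy is therefore reached at a depth that does not grow with the chain. Moreover, $N^{3/2+o(1)}$ layers prepare the GS with fidelity close to one. No field, ancilla, or site-dependent angle is needed. To our knowledge, these are the first such guarantees for this Ansatz. We report no experiments or simulations, and our statements concern the noiseless circuit.

\section{Heisenberg model and the gap along the adiabatic path.}

We consider an open chain with an even number $N$ of spins and write
\begin{equation}
h_j=\bs_j\cdot\bs_{j+1}=2P_{j,j+1}-1,\qquad
\Ho=\sum_{j\ \rm odd}h_j,\qquad \He=\sum_{j\ \rm even}h_j,
\end{equation}
where $P_{i,k}$ swaps spins $i$ and $k$. The path of Ref.~\cite{YZW} is
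\begin{equation}
H(s)=\Ho+s\He,\qquad 0\le s\le1 .
\end{equation}
The GS of $H(0)$ is the product $|\psi_{\rm singlets}\rangle$ of singlets on the odd bonds. The target is the GS $|\psi_{\rm gs}\rangle$ of $H(1)$, with energy $E_{\rm gs}$. The $p$-layer Ansatz is
\begin{equation}\label{eq:ansatz}
|\psi(\theta)\rangle=e^{-i\theta_o^{(p)}\Ho}e^{-i\theta_e^{(p)}\He}\cdots
e^{-i\theta_o^{(1)}\Ho}e^{-i\theta_e^{(1)}\He}|\psi_{\rm singlets}\rangle ,
\end{equation}
which has CNOT depth $6p+1$ in the decomposition of Ref.~\cite{YZW}.

We begin with the gap. Since we will later need to cut the chain, we allow unequal even bonds.

\medskip\noindent{\bf Result 1 (gap).} {\em Let $H=\sum_{j=1}^{N-1}J_jh_j$, with $J_j=1$ for odd $j$ and $0\le J_j\le s\le1$ for even $j$. Then $H$ has a unique GS, and its gap is at least}
\begin{equation}\label{eq:gap}
\max\Big\{4(1-s),\ \frac{2}{N-1}\Big\}.
\end{equation}

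\medskip
The bound is an equality at $s=0$. Its linear term is the main new ingredient. The closest earlier work is that of Beffara, Duminil-Copin, and Smirnov~\cite{BDS}, who used parafermionic observables to prove exponential decay, at an unspecified rate, in off-critical random-cluster models with $q\ge4$. Such observables are known to be nonlocal currents of quantum groups~\cite{Ikhlef}, and Sec.~\ref{sec:yangian} can be read as an operator form of this idea. The remaining parts of the proof, in Sec.~\ref{sec:rc}, are auxiliary and use standard comparison methods. Eigenvalues are continuous in the couplings, so we may assume that all $J_j>0$.

\subsection{Signs and valence-bond states}

We multiply each computational basis vector by $-1$ for every down spin on an odd site. In this basis the operators
\begin{equation}
e_j=(1-h_j)/2,\qquad b_j=(-1)^j\sigma_j^+
\end{equation}
have nonnegative entries, where $\sigma^+=|\!\uparrow\rangle\langle\downarrow\!|$. By the Perron--Frobenius theorem, the lowest energy $E_k$ in the sector $S^z=k$ is nondegenerate, and its normalized eigenvector $|\phi_k\rangle$ has strictly positive entries. Moreover, $E_0<E_1$~\cite{LiebMattis}.

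Let $\pi$ be a noncrossing pairing of the sites. Each of its arcs joins an odd site to an even site. We define $|\pi\rangle$ by placing $|\!\uparrow\downarrow\rangle+|\!\downarrow\uparrow\rangle$ on every arc, which in the new basis is a singlet. These valence-bond states span the space of total spin zero.

If $(j,j+1)$ is an arc of $\pi$, then $e_j|\pi\rangle=2|\pi\rangle$. Otherwise $e_j|\pi\rangle=|\pi'\rangle$, where $\pi'$ pairs $j$ with $j+1$ and pairs their former partners with each other. Since $H=\sum_jJ_j-2\sum_jJ_je_j$, the operator $e^{-\beta H}$ preserves the closed cone generated by the $|\pi\rangle$. Applying it to any $|\pi\rangle$ and letting $\beta\to\infty$ gives
\begin{equation}\label{eq:cone}
|\phi_0\rangle=\sum_\pi c_\pi|\pi\rangle,\qquad c_\pi\ge0 .
\end{equation}

\subsection{The triplet gap from a Yangian generator}\label{sec:yangian}

Consider the raising component of the level-one Yangian generator~\cite{Bernard},
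\begin{equation}
A=\sum_{i<k}T_{ik},\qquad
T_{ik}=(\sigma_i^+-\sigma_k^+)P_{i,k}=-\mathrm{i}\,(\bs_i\times\bs_k)^+ ,
\end{equation}
where the superscript $+$ denotes the component $(x+\mathrm{i}y)/2$. We need two properties of $A$.

\smallskip\noindent{\bf Commutator with $H$}. Conjugation by $P_{j,j+1}$ permutes the terms of $A$, except that $T_{j,j+1}$ changes sign. Hence $[P_{j,j+1},A]=-2T_{j,j+1}P_{j,j+1}=-2(\sigma_j^+-\sigma_{j+1}^+)$. Summing over the bonds, with $J_0=J_N=0$, we find
\begin{equation}\label{eq:comm}
[H,A]=4\sum_{j=1}^N\kappa_jb_j,\qquad \kappa_j=(-1)^{j-1}(J_j-J_{j-1}).
\end{equation}
Here $\kappa_j$ is the odd coupling at site $j$ minus the even one, so $\kappa_j\ge1-s$.

\smallskip\noindent{\bf Action on a valence-bond state}. Take two different arcs of $\pi$. They do not cross, so one of them, $(c,d)$, has no endpoint of the other between $c$ and $d$. Each endpoint $a$ of the other arc contributes to $A$ a multiple of $(\bs_a\times(\bs_c+\bs_d))^+$, and $\bs_c+\bs_d$ annihilates the singlet on $(c,d)$. Thus only the terms within one arc survive. On these $P_{i,k}=-1$, and we obtain
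\begin{equation}\label{eq:arcs}
A|\pi\rangle=\sum_{(i<k)\in\pi}(-1)^{i-1}(b_i+b_k)|\pi\rangle .
\end{equation}

Now let $w_j=\langle\phi_1|b_j|\phi_0\rangle>0$. Every $\langle\phi_1|b_j|\pi\rangle$ is nonnegative. Dropping the signs in Eq.~(\ref{eq:arcs}) and using Eq.~(\ref{eq:cone}) therefore gives $|\langle\phi_1|A|\phi_0\rangle|\le\sum_jw_j$. On the other hand, Eq.~(\ref{eq:comm}) gives
\begin{equation}
(E_1-E_0)\langle\phi_1|A|\phi_0\rangle=4\sum_j\kappa_jw_j\ge4(1-s)\sum_jw_j .
\end{equation}
It follows that
\begin{equation}\label{eq:triplet}
E_1-E_0\ge4(1-s).
\end{equation}

\subsection{Singlet excitations and the uniform chain}\label{sec:rc}

Every multiplet of nonzero spin has a member with $S^z=1$, so its energy is at least $E_1$. It remains to show that the excited singlets also lie at or above $E_1$, and that $E_1-E_0\ge2/(N-1)$.

\smallskip\noindent{\bf Loop representation}. We use the representation of Aizenman and Nachtergaele~\cite{AN,ADW}. Place bars on bond $j$ at the points of a Poisson process of rate $2J_j$ in $[0,\beta]$. For a configuration $\omega$ of bars, let $D(\omega)$ be the time-ordered product of the corresponding $e_j$. The average of $D(\omega)$ is $e^{-\beta\sum_jJ_j}e^{-\beta H}$.

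Draw each bar as a cap and a cup joining the vertical lines $j$ and $j+1$. Then $\langle\pi|D(\omega)|\rho\rangle=2^\ell$, where $\ell$ counts the loops after the picture is closed with the pairing $\pi$ at the top and $\rho$ at the bottom. We denote by $\PP^{\pi,\rho}$ the probability measure with this weight.

Call the column between lines $j$ and $j+1$ primal for odd $j$, and dual for even $j$. The two exterior regions are dual. A bar on an odd bond cuts a primal column, and a bar on an even bond bridges two primal columns. By Euler's formula, $\PP^{\pi,\rho}$ is the continuous-time random-cluster measure with $q=4$, cut rates $J_j$, and bridge rates $4J_j$. The pairings specify how the ends of the primal columns are wired together. We write $0$ for no wiring and $1$ for full wiring.

An event is increasing if it is preserved by adding bridges, removing cuts, or adding wiring. We use three standard properties~\cite{Grimmett,ADW}.
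\begin{enumerate}
\item[(i)] The probability of an increasing event is nondecreasing in the wiring and in the bridge rates.
\item[(ii)] Given the configuration outside a region, the one inside follows the random-cluster measure of that region with the induced wiring.
\item[(iii)] When all $J_j=1$, the dual configuration is a random-cluster configuration with the same parameters.
\end{enumerate}

\smallskip\noindent{\bf Energies as decay rates}. Before it is closed, $\omega$ consists of $c$ closed loops and $N$ open curves. Call an open curve a through line if it runs from the bottom to the top. Spins alternate at every turn of a curve, so only through lines carry a net $S^z$. The sum of the entries of $D(\omega)$ in the sector $S^z=k$ therefore vanishes if there are fewer than $2k$ through lines. Otherwise it lies between $2^c$ and $2^{c+N}$, as does $2^\ell$. Averaging over $\omega$ and using the positivity of $|\phi_k\rangle$, we get
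\begin{equation}\label{eq:rate}
\PP^{\pi,\rho}(\text{at least $2k$ through lines})=e^{-\beta(E_k-E_0)+O(1)} .
\end{equation}
In this subsection, $O(\cdot)$ refers to $\beta\to\infty$ for a fixed chain. The event with $k=1$ is the increasing event $\mathcal C$ that a primal cluster joins the bottom to the top.

\smallskip\noindent{\bf Excited singlets}. Let $Z(\pi,\rho)=\langle\pi|e^{-\beta H}|\rho\rangle$. Let $\Pi$ be the partition of the top ends of the primal columns induced by $\omega$ and $\rho$. The change in the number of loops when $\pi$ is replaced by $\pi'$ depends only on $\Pi$. So $Z(\pi',\rho)/Z(\pi,\rho)$ is the $\PP^{\pi,\rho}$-average of a function of $\Pi$ that does not depend on $\rho$ or $\beta$.

For any increasing event $X$ determined by $\Pi$, we have
\begin{equation}
\PP^{\pi,0}(X)\le\PP^{\pi,\rho}(X)\le\PP^{\pi,1}(X)\le\PP^{\pi,0}(X)+\PP^{\pi,1}(\mathcal C).
\end{equation}
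The first two inequalities are (i). For the last one, condition on the primal clusters that touch the bottom, and suppose that they do not reach the top. The rest of the configuration then determines $\Pi$. By (i) and (ii) it is dominated by $\PP^{\pi,0}$, because it lives on a smaller region with no wiring along the removed clusters.

The indicators of increasing events span all functions of $\Pi$. By Eq.~(\ref{eq:rate}), the ratio $Z(\pi',\rho)/Z(\pi,\rho)$ is thus independent of $\rho$ up to $O(e^{-\beta(E_1-E_0)})$. Since $Z(\pi,\rho)=O(e^{-\beta E_0})$, every $2\times2$ minor of the matrix $Z$ is $O(e^{-\beta(E_0+E_1)})$.

These minors are the matrix elements of the antisymmetric square of $e^{-\beta H}$ in a spanning set of the singlet space. The norm of that operator is $e^{-\beta(E_0+E_0')}$, where $E_0'$ is the second singlet level. Hence $E_0'\ge E_1$, and the gap of $H$ equals $E_1-E_0$.

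\smallskip\noindent{\bf The uniform chain}. By (i) and Eq.~(\ref{eq:rate}), $E_1-E_0$ is smallest when all $J_j=1$. Call this value $g_N$.

Take a uniform chain of $L=(2k-1)(N-1)+1$ sites, and split its bonds into $2k-1$ consecutive groups of $N-1$ bonds. Ask for a primal crossing from bottom to top within the first group, a dual crossing within the second, and so on alternately. By (i)--(iii), each of these events, conditioned on the bars of all other groups, has probability at least the value of $\PP^{0,0}(\mathcal C)$ for $N$ sites. When they all occur, there are $k$ distinct crossing primal clusters, and hence at least $2k$ through lines. Equation~(\ref{eq:rate}) gives
\begin{equation}\label{eq:upper}
E_k(L)-E_0(L)\le(2k-1)\,g_N .
\end{equation}

For a bound in the other direction we use Gaussian domination~\cite{DLS,KLS}. On a uniform ring of even length $L$, it implies
\begin{equation}
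H_{\rm ring}-8\lambda S^z+2L\lambda^2\ge E_0^{\rm ring}\qquad\text{for all real }\lambda .
\end{equation}
Taking $\lambda=2k/L$ gives $E_k^{\rm ring}-E_0^{\rm ring}\ge8k^2/L$. Removing one bond changes this difference by at most 4. Comparing with Eq.~(\ref{eq:upper}) and letting $k\to\infty$, we obtain $g_N\ge2/(N-1)$. Together with Eq.~(\ref{eq:triplet}), this proves Result~1.

\section{Analysis of the Ansatz.}

We now turn the gap into a bound on the number of layers. Below, $C$ denotes an absolute constant, and $C_\eta$, $C_K$, $C_n$ depend only on their subscripts. Their values may change from line to line. Distances between states are taken up to a global phase.

\medskip\noindent{\bf Result 2 (convergence).} {\em For every $\eta>0$ there is a constant $C_\eta$ such that the following hold for every even $N$.}
\begin{enumerate}
\item[(a)] {\em For every $\varepsilon\in(0,1)$, there are $p\le C_\eta N^{3/2}(N/\varepsilon)^\eta$ and angles $\theta$ for which $|\psi(\theta)\rangle$ is within distance $\varepsilon$ of $|\psi_{\rm gs}\rangle$.}
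\item[(b)] {\em For every $p\ge1$, there are angles $\theta$ for which
\begin{equation}\label{eq:energy}
\frac{\langle\psi(\theta)|H(1)|\psi(\theta)\rangle-E_{\rm gs}}{|E_{\rm gs}|}\le C_\eta\,p^{-2/3+\eta}.
\end{equation}
The same angles can be used for all $N\ge2p^2$.}
\end{enumerate}

We may assume $\eta<1/2$. The plan is to follow the path in many small steps, each lasting slightly longer than the inverse gap, and to analyze each step on a window of comparable length. The use of locality in adiabatic preparation goes back to Refs.~\cite{Osborne,GMC,BDF}. The exponent $3/2$ arises because a window of $M$ sites requires only $O(\sqrt M)$ steps. This saving comes from concavity, in the spirit of the cooling schedules of \v{S}tefankovi\v{c}, Vempala, and Vigoda~\cite{SVV}.

\subsection{One step on a short chain}\label{sec:step}

Consider a chain of $M$ sites, and let $E(s)$ be the lowest eigenvalue of $H(s)$ for real $s$. This function is concave, so $\mu=-E''$ is a positive measure. Its total mass is the width of the spectrum of $\He$, which is at most $2M$.

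Suppose that the gap of $H(a)$ is at least $\gamma$. We call the interval $[a,a+d]$ \emph{admissible} if
\begin{equation}\label{eq:adm}
16\,d\;\mu\big([a-16d,\,a+16d]\big)\le\gamma .
\end{equation}
For any real $y$, concavity gives
\begin{equation}
H(a)+y\He\ \ge\ E(a+y)\ \ge\ E(a)+yE'(a)-|y|\,\mu\big([a-|y|,a+|y|]\big).
\end{equation}
Define
\begin{equation}
G=1+\frac{H(a)-E(a)}{\gamma},\qquad V=\frac{d\,\big(\He-E'(a)\big)}{\gamma}.
\end{equation}
For an admissible interval, the choices $y=\pm16d$ give $\pm16V\le G$, that is,
\begin{equation}\label{eq:rel}
\|G^{-1/2}VG^{-1/2}\|\le1/16 .
\end{equation}
So $V$ is small relative to $G$, although its norm may be large.

Fix a smooth function $f$ that increases from $f(0)=0$ to $f(1)=1$ and has all its derivatives equal to zero at both ends. A \emph{step} is the evolution under $H\big(a+d\,f(t/\tau)\big)$ for the time $\tau=\Lambda/\gamma$, where $\Lambda\ge1$. We show in Appendix~\ref{app:adiabatic} that Eq.~(\ref{eq:rel}) has the following consequence. For every $K$, an admissible step takes the GS of $H(a)$ to within distance
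\begin{equation}\label{eq:steperr}
C_K\Lambda^{-K}
\end{equation}
of the GS of $H(a+d)$. The constant does not depend on $M$, $a$, $d$, or $\gamma$.

\subsection{Choice of the steps}\label{sec:schedule}

We return to the chain of $N$ sites. Let $m_*$ be the smallest integer with $2^{m_*}\ge N$, and divide the path into the stages
\begin{equation}
I_m=[1-2^{-m},\,1-2^{-m-1}]\quad(0\le m<m_*),\qquad I_{m_*}=[1-2^{-m_*},\,1].
\end{equation}
In stage $m$ we set
\begin{equation}\label{eq:params}
\gamma=2^{1-m},\qquad\tau=\Lambda/\gamma,\qquad r=\lceil(v+1)\tau\rceil,\qquad M=\min\{N,\,4r+8\},
\end{equation}
where $v$ is the Lieb--Robinson velocity of Appendix~\ref{app:local}. Then $M\le C\Lambda2^m$ and $\gamma^{-1}\le N$. In the last stage $M=N$. By Result~1, the gaps of both the $N$-site and the $M$-site chains are at least $\gamma$ throughout $I_m$.

We bisect $I_m$, and keep bisecting every piece that is not admissible for the $M$-site chain. The process stops, because every piece with $d\le\gamma/(32M)$ is admissible.

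At a given length $d$, at most $|I_m|/d$ pieces are bisected. Each of them also has $\mu([a-16d,a+16d])>\gamma/(16d)$, and these enlarged intervals cover any point at most 33 times. So their number is also at most $CMd/\gamma$. Summing the smaller of the two bounds over the dyadic lengths, the number of steps in stage $m$ is at most
\begin{equation}\label{eq:count}
1+C\sum_d\min\Big\{\frac{|I_m|}{d},\frac{Md}{\gamma}\Big\}\le1+C\sqrt{\frac{M|I_m|}{\gamma}}\le C\sqrt{\Lambda2^m}.
\end{equation}

We may stop at $s_*=1-1/\xi$, with $\xi=2^m$ and $m\le m_*$. We may also continue to $s_*=1$, in which case we set $\xi=2^{m_*}<2N$. In either case there are at most $C(\Lambda\xi)^{1/2}$ steps, and the total time is
\begin{equation}\label{eq:time}
T\le C(\Lambda\xi)^{3/2}.
\end{equation}

\subsection{From short chains to long chains}

We now show that each step also works on the full chain. If $M=N$, this is Eq.~(\ref{eq:steperr}). Suppose that $M<N$, so that $m<m_*$, and fix a bond $j$.

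Choose a window $W$ of $M$ consecutive sites that starts at an odd site and contains the bond. We place it so that each of its ends is either an end of the chain or at least $2r$ sites away from the bond. Let $U_N$ and $U_W$ be the step on the full chain and on the window. Let $O$ be the Heisenberg evolution of $h_j$ under the terms within distance $r$ of the bond. We write $\langle\cdot\rangle_{N,s}$ and $\langle\cdot\rangle_{W,s}$ for the GS expectations. Then
\begin{equation}\label{eq:chain}
\langle U_N^\dagger h_jU_N\rangle_{N,a}\approx\langle O\rangle_{N,a}\approx\langle O\rangle_{W,a}
\approx\langle U_W^\dagger h_jU_W\rangle_{W,a}\approx\langle h_j\rangle_{W,a+d}\approx\langle h_j\rangle_{N,a+d}.
\end{equation}
The first and third relations follow from the Lieb--Robinson bound, with errors $Ce^{v\tau-r}\le Ce^{-\Lambda/2}$. The fourth is Eq.~(\ref{eq:steperr}). The second and fifth follow from Eq.~(\ref{eq:local}) of Appendix~\ref{app:local}, since $\gamma r\ge\Lambda$. Every error is thus at most $C_KN\Lambda^{-K}$.

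Summing over the bonds, the evolved state has an energy at most $C_KN^2\Lambda^{-K}$ above the GS energy of $H(a+d)$. The gap is at least $1/N$, so this state is within distance $C_KN^{3/2}\Lambda^{-K/2}$ of the GS.

The steps are unitary, so their errors add, to at most $C_KN^2\Lambda^{(1-K)/2}$. We choose $K\ge1+12/\eta$ and $\Lambda=C_\eta(N/\varepsilon)^{\eta/3}$, which makes this at most $\varepsilon/2$. By Eq.~(\ref{eq:time}), the evolution reaches the GS of $H(s_*)$ to within $\varepsilon/2$ in the time
\begin{equation}\label{eq:T}
T\le C_\eta\,\xi^{3/2}(N/\varepsilon)^{\eta/2}.
\end{equation}

\subsection{Decomposition into layers}

The schedule $s(t)$ is smooth, because $f$ is flat at its ends. Each of its derivatives is bounded by a constant, because $\tau\ge1/2$. Over a time step $\delta t\le1$, we replace the evolution by Suzuki's time-dependent product formula of order $2n$~\cite{Suzuki,Wiebe}. This is a product of at most $C_n$ exponentials of $\Ho$ and $\He$, so it has the form of Eq.~(\ref{eq:ansatz}). Its error per time step is at most $C_nN\delta t^{2n+1}$; see Appendix~\ref{app:trotter}.

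The total error $C_nNT\delta t^{2n}$ is at most $\varepsilon/2$ once the number of time steps exceeds $C_nT(NT/\varepsilon)^{1/2n}$. By Eq.~(\ref{eq:T}), $NT/\varepsilon\le C_\eta(N/\varepsilon)^3$. Taking $n\ge3/\eta$, we conclude that the Ansatz reaches the GS of $H(s_*)$ to within $\varepsilon$ with
\begin{equation}\label{eq:layers}
p\le C_\eta\,\xi^{3/2}(N/\varepsilon)^{\eta}
\end{equation}
layers. The case $s_*=1$ is Result~2(a).

\subsection{Energy error at every size}

The product of singlets has energy $-3N/2$, so $|E_{\rm gs}|\ge3N/2$. It is therefore enough to bound the error per site. Small values of $p$ can be absorbed into $C_\eta$.

\smallskip\noindent{\bf Chains with $N\le2p^2$}. Let $\xi$ be the largest power of two not exceeding $p^{2/3-\eta}$, and let $\varepsilon=1/\xi$. We stop at $s_*=1-1/\xi$ if $\xi\le2^{m_*}$, and at $s_*=1$ otherwise. Equation~(\ref{eq:layers}), used with $\eta/4$ in place of $\eta$, requires at most $C_\eta p^{1-3\eta/4}$ layers. This is at most $p$ when $p$ is large, and the unused layers are given zero angles.

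We have $H(1)=H(s_*)+(1-s_*)\He$, and the spectrum of $\He$ has width at most $2N$. So the GS of $H(s_*)$ has an energy in $H(1)$ at most $2N/\xi$ above $E_{\rm gs}$. The preparation error adds at most $2\varepsilon\|H(1)\|\le6N/\xi$. The error per site is at most $8/\xi$, which proves Eq.~(\ref{eq:energy}) in this case.

\smallskip\noindent{\bf Chains with $N>2p^2$}. We use the angles found for $N_0=2p^2$. Each layer spreads an operator by two sites on either side. The energy of a bond farther than $2p+2$ from both ends therefore depends only on its parity, and not on $N$. So the Ansatz energies per site for $N$ and $N_0$ differ by $O(p/N_0)=O(1/p)$.

Joining two chains changes the GS energy by at most 3. Hence $E_{\rm gs}/N$ is within $O(1/N)$ of its thermodynamic limit, and the exact energies per site for $N$ and $N_0$ differ by $O(1/N_0)$. This completes the proof of Result~2.

\paragraph{Explicit angles.} The schedule above depends on the curves $E(s)$ of the windows. One can instead use equal steps with $d\le\gamma/(32M)$, which are always admissible. There are then $O(M)$ steps per stage, and all angles are given explicitly by $f$ and the product formula. The same proof gives Result~2 with the exponents $2$ and $1/2$ in place of $3/2$ and $2/3$.

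\section{Beyond the isotropic chain and one dimension.}

The Ansatz of Ref.~\cite{YZW} also covers the XXZ interaction $\sigma_x\sigma_x+\sigma_y\sigma_y+\Delta\sigma_z\sigma_z$ and the two-leg ladder. On the ladder, it starts from singlets on the rungs and alternates the odd horizontal bonds, the even horizontal bonds, and the rungs. The authors found numerically that a few layers are exact for the smallest systems, and they suggested that more layers would be exact for larger ladders. Our gap bound does not extend to these models, but a short argument confirms the suggestion.

\medskip\noindent{\bf Result 3 (exactness).} {\em For every even $N$ and every $\Delta>-1$, on the open chain and on the open two-leg ladder, the Ansatz with finitely many layers contains the lowest state with $S^z=0$ exactly, up to a phase.}

\medskip
Let $X_1$ be the XXZ Hamiltonian on the bonds that carry the initial singlets, and let $X_2$ (and $X_3$, for the ladder) be those on the other families of bonds. Each $e^{-i\theta X_a}$ is one of the gate layers of the Ansatz. For $\Delta>-1$, the initial state is the unique GS of $X_1$.

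Let $\mathcal K$ be the smallest subspace that contains the initial state and is invariant under all the $X_a$. An operator on $\mathcal K$ that commutes with all the $X_a$ maps the initial state to a multiple of itself, and is therefore a scalar. The Lie algebra generated on $\mathcal K$ by the $iX_a$ and $i\mathbb I$ consists of anti-Hermitian operators, and its center consists of scalars. It is thus the direct sum of the scalars and a compact semisimple algebra, so its connected group is compact. Every element of this group is a finite product of exponentials of the generators~\cite{JS}. Hence the Ansatz states of all finite depths, with arbitrary phases, form a closed set.

Along the path $X_1+s\sum_{a>1}X_a$, the lowest state with $S^z=0$ is nondegenerate for all $s\in[0,1]$. For $s>0$ this is the Perron--Frobenius theorem, applied with the sublattice signs used above. By the adiabatic theorem and the Trotter formula, the target is a limit of Ansatz states. It is therefore one of them. This proves Result~3, but gives no bound on the depth.

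\section{Summary.}

We have shown that the accuracy of the Ansatz of Ref.~\cite{YZW} can be improved without limit, and at a polynomial cost, for Heisenberg chains of any length. The relative energy error is at most $p^{-2/3+o(1)}$ uniformly in $N$, and $N^{3/2+o(1)}$ layers prepare the GS. The gap along the underlying path is at least $\max\{4(1-s),2/(N-1)\}$. For XXZ chains and ladders, the Ansatz becomes exact at a finite depth.

Several limitations remain. We have not optimized the constants, and the bounds do not say how many layers are best on a given 102-qubit device. We do not treat noise, and we do not prove that a classical optimizer finds the angles. The rates are established only for $\Delta=1$.

The exponents are probably not optimal. Field theory predicts, up to logarithms, a gap of order $(1-s)^{2/3}$ and a dimerization energy of order $(1-s)^{4/3}$~\cite{CrossFisher}. With these values, the count in Sec.~\ref{sec:schedule} suggests a nearly linear depth and an energy error close to $p^{-2}$. We have not proved this.

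\appendix

\section{The adiabatic step}\label{app:adiabatic}

We derive Eq.~(\ref{eq:steperr}) from Eq.~(\ref{eq:rel}). Up to a scalar, $H(a+dz)/\gamma$ equals $B(z)=G-1+zV$.

\smallskip\noindent{\bf Uniform analyticity}. The spectrum of $G$ lies in $\{1\}\cup[2,\infty)$, and the eigenvalue 1 is simple. For complex $z$ and $\zeta$ with $|z|\le2$ and $1/4\le|\zeta|\le1/2$, we write
\begin{equation}
B(z)-\zeta=G^{1/2}\Big[1-(1+\zeta)G^{-1}+zG^{-1/2}VG^{-1/2}\Big]G^{1/2}.
\end{equation}
The operator $1-(1+\zeta)G^{-1}$ has an inverse of norm at most 4, and the last term in the bracket has norm at most $1/8$. Hence $\|(B(z)-\zeta)^{-1}\|\le8$.

It follows that $B(z)$ has exactly one eigenvalue $\lambda(z)$ in the disk $|\zeta|\le1/2$, and that $|\lambda(z)|<1/4$. For real $z$ it is the lowest eigenvalue, by continuity from $z=0$. Its projector and reduced resolvent are
\begin{equation}
Q(z)=\frac{1}{2\pi i}\oint_{|\zeta|=1/2}\frac{d\zeta}{\zeta-B(z)},\qquad
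R(z)=\frac{1}{2\pi i}\oint_{|\zeta|=1/2}\frac{(B(z)-\zeta)^{-1}}{\zeta-\lambda(z)}\,d\zeta .
\end{equation}
Both are holomorphic and bounded by absolute constants for $|z|<2$. By Cauchy's estimate, each derivative of $Q(f(u))$ and $R(f(u))$ on $0\le u\le1$ is bounded by a constant that depends only on its order.

\smallskip\noindent{\bf Expansion}. The rest is the usual adiabatic expansion~\cite{ASY,LRH}. With $u=t/\tau$, and after removing a phase, the Schr\"odinger equation is $i\psi'=\Lambda(B-\lambda)\psi$. Let $\phi(u)$ be the normalized GS with $\phi'=Q'\phi$, so that $\langle\phi|\phi'\rangle=0$. Define
\begin{equation}
\psi_0=\phi,\qquad\psi_{k+1}=iR\psi_k'+c_{k+1}\phi,\qquad
c_{k+1}(u)=i\int_0^u\langle\phi'|R\psi_k'\rangle\,du' .
\end{equation}
The choice of $c_{k+1}$ ensures $Q\psi_{k+1}'=0$, and therefore $(B-\lambda)\psi_{k+1}=i\psi_k'$ for all $k$. By induction, the derivatives of $\psi_k$ are bounded by constants that depend only on $k$ and their order. They all vanish at $u=0$ and $u=1$. Thus, for $k\ge1$, we have $\psi_k(0)=0$, and $\psi_k(1)$ is a multiple of $\phi(1)$.

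The sum $\chi=\sum_{k=0}^K\Lambda^{-k}\psi_k$ satisfies
\begin{equation}
i\chi'-\Lambda(B-\lambda)\chi=i\Lambda^{-K}\psi_K',\qquad\chi(0)=\phi(0).
\end{equation}
The evolution is unitary, so $\|\psi(1)-\chi(1)\|\le C_K\Lambda^{-K}$. Since $\chi(1)$ is a multiple of $\phi(1)$ and $\psi(1)$ is normalized, Eq.~(\ref{eq:steperr}) follows.

\section{Locality estimates}\label{app:local}

\noindent{\bf Lieb--Robinson bound}. Consider a chain with nearest-neighbor terms of norm at most 3, which may depend on time. There are absolute constants $C$ and $v$ with the following property~\cite{LR,NSY}. If $h$ acts on one bond and $O$ acts at distance at least $r$ from it, then
\begin{equation}
\|[h(t),O]\|\le C\|h\|\|O\|e^{v|t|-r}.
\end{equation}
Moreover, $h(t)$ changes by at most $C\|h\|e^{v|t|-r}$ when the terms farther than $r$ from the bond are dropped.

\smallskip\noindent{\bf Ground states of a window}. Let $0<\gamma\le4(1-s)$, and let $W$ be a window of even length that starts at an odd site. Let $O$ act in $W$, at distance at least $r$ from the bonds that join $W$ to the rest of the chain. We claim that
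\begin{equation}\label{eq:local}
|\langle O\rangle_{N,s}-\langle O\rangle_{W,s}|\le C_K\|O\|\,\gamma^{-1}(\gamma r)^{-K}.
\end{equation}
The proof uses quasi-adiabatic continuation~\cite{HastingsWen,BMNS}.

Let $h$ be the sum of the joining terms. There are at most two, and they are even bonds. Set $H_x=H(s)-(1-x)h$ for $0\le x\le1$. By Result~1, the gap of $H_x$ is at least $\gamma$. Its GS $\psi_x$ gives the expectation $\langle O\rangle_{W,s}$ at $x=0$ and $\langle O\rangle_{N,s}$ at $x=1$.

Fix a smooth, real, odd function $\hat F(\omega)=\int F(t)e^{i\omega t}dt$ that equals $1/\omega$ for $|\omega|\ge1$. Then $F$ is imaginary and integrable, and it decays faster than any power of $t$. The operator
\begin{equation}
Y_x=\gamma^{-1}\int F(t)\,e^{iH_xt/\gamma}\,h\,e^{-iH_xt/\gamma}\,dt
\end{equation}
is anti-Hermitian, and first-order perturbation theory gives $\partial_x\psi_x=-Y_x\psi_x$. Hence $\partial_x\langle O\rangle=\langle[Y_x,O]\rangle$.

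We use the Lieb--Robinson bound for $|t|\le\gamma r/(2v)$ and the decay of $F$ elsewhere. This gives
\begin{equation}
\|[Y_x,O]\|\le C_K\|O\|\gamma^{-1}\big[e^{-r/2}+(\gamma r)^{-K}\big].
\end{equation}
Since $\gamma\le4$, we have $e^{-r/2}\le C_K(\gamma r)^{-K}$. Integrating over $x$ proves Eq.~(\ref{eq:local}).

\section{Error of the product formula}\label{app:trotter}

We follow the local error analysis of Childs and Su~\cite{ChildsSu}. Let $\mathcal S(y)$ be the formula of order $2n$ for the evolution from $t$ to $t+y$, where $0\le y\le1$. Its factors have the form $e^{-icy\Ho}$ or $e^{-icy\,s(t+c'y)\He}$, with constants $c$ and $c'$ fixed by $n$. It agrees with the exact evolution through order $y^{2n}$~\cite{Suzuki,Wiebe}.

Each factor is a product of gates on disjoint bonds. So the generator $\mathcal G(y)=i\mathcal S'(y)\mathcal S(y)^\dagger$ is a sum of at most $C_nN$ terms, each acting on at most $C_n$ sites. The derivatives of these terms up to order $2n$ are bounded by $C_n$, because those of $s$ are bounded.

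By the order condition, $\mathcal G(y)-H(s(t+y))$ and its first $2n-1$ derivatives vanish at $y=0$. Taylor's theorem then gives
\begin{equation}
\|\mathcal G(y)-H(s(t+y))\|\le C_nNy^{2n}.
\end{equation}
Integrating over $0\le y\le\delta t$ bounds the error of one time step by $C_nN\delta t^{2n+1}$.

\end{document}
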